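# A short proof of the Chalykh–Fairon theorem on the trigonometric spin Ruijsenaars–Schneider system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalykh and Fairon showed that a multiplicative quiver variety is a phase space for the trigonometric spin Ruijsenaars–Schneider system. They computed its Poisson bracket in local coordinates and so proved a conjecture of Arutyunov and Frolov. We give a short proof of their full theorem, using only matrix algebra and the Leibniz rule. Once one matrix is diagonalised, Hamilton's equations for an arbitrary function take a form that telescopes. The equations of motion, all spin brackets, the Arutyunov–Frolov formula and the $r$-matrix relation are then read off.

## 1. Known results and what is new

Krichever and Zabrodin [KZ] introduced the spin Ruijsenaars–Schneider system. Arutyunov and Frolov [AF] found its Hamiltonian structure in the rational case and conjectured the brackets of the collective spin variables in the trigonometric case. Chalykh and Fairon proved the conjecture in the main theorem of [CF] (Theorem 2.2, with the explicit formulas of Proposition 2.3).

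Their proof ([CF], Sections 3–4 and Appendices A.1–A.5) has four stages.

1. Noncommutative double brackets of the spin variables are found by induction.
2. The brackets of the trace functions $\operatorname{tr}X^k$ and $B_\beta X^kW_\alpha$ are computed, using a lemma from [F1].
3. The proposed coordinate brackets are checked against these in three successive comparisons.
4. The Arutyunov–Frolov formula is obtained by a further long summation over spin indices.

Fairon [F2] later computed such brackets for cyclic quivers without double brackets, and notes that the computations become more cumbersome. Arutyunov and Olivucci [AO] obtained a Hamiltonian structure from the Heisenberg double. It is a different bracket and in general does not satisfy the Arutyunov–Frolov formula, although the two brackets lie in one pencil [F3]. Arutyunov and Hardi [AH] start from Coulomb branches and identify their spin brackets with those of [AO, F3]. A real form is treated in [FFM]. I know of no proof of the theorem simpler than the one in [CF].

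**What is new** here is the proof. It replaces all four stages by one formula for the Hamiltonian vector field of an arbitrary function (Lemma 2). It uses no double brackets and no trace coordinates, and the answer need not be known in advance. The Arutyunov–Frolov formula and the $r$-matrix relation become two cases of one identity. The proof works for all $n,d\ge1$ and uses no lemma of [CF]. The separate integrability theorems of [CF] are not discussed.

**Borrowed ideas.** The chart and the variables $S_\alpha,B_\alpha$ are those of [CF]. Eliminating derivatives by invariance (Lemma 1) is the standard cross-section method; see [AKM] and especially Fehér [Fe]. The telescoping is a form of the moment map property behind fusion [AKM, V].

## 2. The theorem

Latin indices run over $1,\dots,n$ and Greek indices over $1,\dots,d$. Put $\varepsilon_{\alpha\beta}=\frac12\operatorname{sgn}(\alpha-\beta)$. The symbol $[\alpha<\beta]$ is $1$ if $\alpha<\beta$ and $0$ otherwise. We write $e_j$ for the standard basis columns and $E_{ij}$ for the matrix units. Fix $q\in\mathbb C^\times$, not a root of unity.

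### The Poisson manifold

Let $\mathcal M$ be the space of tuples $(X,Z,V_\alpha,W_\alpha)$, where $X,Z$ are complex $n\times n$ matrices, the $V_\alpha=(V_i^\alpha)$ are rows and the $W_\alpha=(W_i^\alpha)$ are columns. An element $g\in\mathrm{GL}_n$ sends such a tuple to $(gXg^{-1},gZg^{-1},V_\alpha g^{-1},gW_\alpha)$. Van den Bergh's bracket on $\mathcal M$ is the following antisymmetric biderivation, where $Y$ stands for $X$ or $Z$:

$$
\begin{aligned}
2\{X_{ij},X_{kl}\}&=\delta_{il}(X^2)_{kj}-(X^2)_{il}\delta_{kj},\\
2\{Z_{ij},Z_{kl}\}&=(Z^2)_{il}\delta_{kj}-\delta_{il}(Z^2)_{kj},\\
2\{X_{ij},Z_{kl}\}&=\delta_{il}(ZX)_{kj}+(XZ)_{il}\delta_{kj}+X_{il}Z_{kj}-Z_{il}X_{kj},\\
2\{Y_{ij},W_k^\alpha\}&=(YW_\alpha)_i\delta_{kj}-W_i^\alpha Y_{kj},\\
2\{Y_{ij},V_l^\alpha\}&=\delta_{il}(V_\alpha Y)_j-Y_{il}V_j^\alpha,\\
\{W_i^\alpha,W_k^\beta\}&=\varepsilon_{\alpha\beta}(W_i^\alpha W_k^\beta+W_i^\beta W_k^\alpha),\\
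\{V_j^\alpha,V_l^\beta\}&=\varepsilon_{\alpha\beta}(V_j^\alpha V_l^\beta+V_j^\beta V_l^\alpha),\\
\{V_j^\alpha,W_k^\beta\}&=\delta_{\alpha\beta}\delta_{kj}+(\tfrac12\delta_{\alpha\beta}-\varepsilon_{\alpha\beta})(W_k^\beta V_j^\alpha+\delta_{kj}V_\alpha W_\beta).
\end{aligned}\tag{1}
$$

Define

$$
S_0=Z,\qquad B_\alpha=V_\alpha S_{\alpha-1},\qquad S_\alpha=(1+W_\alpha V_\alpha)S_{\alpha-1}=Z+\sum_{\gamma\le\alpha}W_\gamma B_\gamma .
$$

Let $\mathcal M^\times\subset\mathcal M$ be the set where $X,S_0,\dots,S_d$ are invertible and the moment map equation holds:

$$
XZX^{-1}=qS_d.\tag{2}
$$

The theorem concerns $\mathcal C=\mathcal M^\times/\!/\mathrm{GL}_n$, and its statement presupposes the following standard construction [CS, V, AKM]. The action on $\mathcal M^\times$ is free, and its orbit space $\mathcal C$ is a Poisson manifold of dimension $2nd$. To bracket two functions on $\mathcal C$, one extends them locally to invariant functions on $\mathcal M$, applies (1), and restricts. Nothing else is imported. For completeness, the appendix also proves the Jacobi identity on the chart below.

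### The chart

Take variables $x_i,a_i^\alpha,b_i^\alpha$ with $\sum_\alpha a_i^\alpha=1$, with the $x_i$ distinct, and with $x_i\ne qx_j$ for all $i,j$. Put

$$
f_{ij}=\sum_\alpha a_i^\alpha b_j^\alpha,\qquad L_{ij}=\frac{2x_if_{ij}}{x_i-qx_j},
$$

$$
X=\operatorname{diag}(x_i),\qquad Z_{ij}=\frac{qx_jf_{ij}}{x_i-qx_j},\qquad W_i^\alpha=a_i^\alpha,\qquad B_i^\alpha=b_i^\alpha.\tag{3}
$$

Let $U$ be the open set of $(x,a,b)$ on which the matrices $S_\alpha=Z+\sum_{\gamma\le\alpha}W_\gamma B_\gamma$, $0\le\alpha\le d$, are invertible. On $U$ set $V_\alpha=B_\alpha S_{\alpha-1}^{-1}$. We abbreviate

$$
c_{ij}=\frac12\,\frac{x_i+x_j}{x_i-x_j}\ \ (i\ne j),\qquad c_{ii}=0,\qquad \rho_{ij}=c_{ij}+\frac12,\qquad \sigma_{ij}=\frac12\,\frac{x_i+qx_j}{x_i-qx_j},
$$

$$
P_{ij}^\alpha=P_{ji}^\alpha=\sum_\gamma\varepsilon_{\gamma\alpha}(a_i^\alpha a_j^\gamma+a_j^\alpha a_i^\gamma),\qquad
Q_{ij}^\beta=Z_{ij}+\sum_{\gamma<\beta}a_i^\gamma(b_j^\gamma-b_j^\beta).
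$$

**Theorem (Chalykh–Fairon).**

**(a)** *The set $U$ is nonempty, and (3) makes $(x_i,a_i^\alpha,b_i^\alpha)$, with $\sum_\alpha a_i^\alpha=1$, local coordinates on $\mathcal C$.*

**(b)** *For $h=2(q^{-1}-1)\operatorname{tr}Z=(1-q)\operatorname{tr}L$, the flow $\dot G=\{G,h\}$ is the trigonometric spin Ruijsenaars–Schneider system with potential $\mathcal V_{ik}=2(c_{ik}-\sigma_{ik})$:*

$$
\dot x_i=2f_{ii}x_i,\qquad
\dot a_i^\alpha=\sum_{k\ne i}\mathcal V_{ik}f_{ik}(a_k^\alpha-a_i^\alpha),\qquad
\dot b_i^\alpha=\sum_{k\ne i}(\mathcal V_{ik}f_{ik}b_i^\alpha-\mathcal V_{ki}f_{ki}b_k^\alpha).
$$

**(c)** *The Poisson bracket is given by $\{x_i,x_j\}=\{x_i,a_j^\alpha\}=0$, $\{x_i,b_j^\alpha\}=\delta_{ij}x_ib_j^\alpha$, and*

$$
\begin{aligned}
\{a_i^\alpha,a_j^\beta\}={}&c_{ij}(a_j^\alpha-a_i^\alpha)(a_i^\beta-a_j^\beta)+\varepsilon_{\alpha\beta}(a_i^\alpha a_j^\beta+a_j^\alpha a_i^\beta)+a_j^\beta P_{ij}^\alpha-a_i^\alpha P_{ij}^\beta,\\
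\{a_i^\alpha,b_j^\beta\}={}&c_{ij}(a_j^\alpha-a_i^\alpha)b_j^\beta+[\alpha<\beta]a_i^\alpha b_j^\beta
-\delta_{\alpha\beta}\Big(Z_{ij}+\sum_{\gamma<\beta}a_i^\gamma b_j^\gamma\Big)+a_i^\alpha Q_{ij}^\beta-b_j^\beta P_{ij}^\alpha,\\
\{b_i^\alpha,b_j^\beta\}={}&c_{ij}(b_i^\alpha b_j^\beta+b_j^\alpha b_i^\beta)+\varepsilon_{\alpha\beta}(b_i^\alpha b_j^\beta-b_j^\alpha b_i^\beta)+b_j^\beta Q_{ji}^\alpha-b_i^\alpha Q_{ij}^\beta .
\end{aligned}
$$

**(d)** *The Arutyunov–Frolov conjecture holds. That is, $\{x_i,f_{jk}\}=\delta_{ik}x_if_{jk}$, and for $(m,s)=(f,\sigma)$,*

$$
\begin{aligned}
\{m_{ij},m_{kl}\}={}&(c_{ik}+c_{jl}+s_{kj}-s_{il})\,m_{il}m_{kj}\\
&+m_{kl}\big((c_{il}+s_{lj})m_{lj}-(c_{ik}+s_{kj})m_{kj}\big)\\
&-m_{ij}\big((c_{kj}+s_{jl})m_{jl}-(c_{ki}+s_{il})m_{il}\big)\\
&+(c_{ik}+c_{jl}+c_{kj}+c_{li})\,m_{ij}m_{kl}.
\end{aligned}\tag{4}
$$

**(e)** *We have $\{L_1,L_2\}=\frac12(r_{12}L_1L_2+L_1L_2\hat r_{12}+L_1\bar r_{21}L_2-L_2\bar r_{12}L_1)$, where, summing over all $i,j$,*

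$$
\begin{aligned}
r&=2\sum\big(c_{ij}E_{ii}\otimes E_{jj}+\rho_{ij}(E_{ij}\otimes E_{ji}-E_{ij}\otimes E_{jj}+E_{jj}\otimes E_{ij})\big),\\
\hat r&=2\sum\big(c_{ij}E_{ii}\otimes E_{jj}-\rho_{ij}E_{ij}\otimes E_{ji}\big),\\
\bar r&=2\sum\big(c_{ij}E_{ii}\otimes E_{jj}-\rho_{ij}E_{ij}\otimes E_{jj}\big).
\end{aligned}
$$

These are the formulas of [CF, Section 2] with terms grouped. The symbol $o(\beta,\alpha)$ used there equals $2\varepsilon_{\alpha\beta}$.

## 3. Coordinates: proof of (a)

Put $w=\sum_\alpha W_\alpha$. For diagonal $X$, equation (2) reads

$$
(x_i/x_j-q)Z_{ij}=q\sum_\alpha W_i^\alpha B_j^\alpha,
$$

which is the formula for $Z$ in (3). So (3) identifies $U$ with the set of points of $\mathcal M^\times$ where $X=\operatorname{diag}(x_i)$, the $x_i$ are as above, and $w=(1,\dots,1)^T$.

To see that $U\ne\emptyset$, take $a_i^\alpha=b_i^\alpha=\delta_{\alpha1}$. Then $Z$ is invertible by Cauchy's determinant formula, and $S_\alpha=q^{-1}XZX^{-1}$ for all $\alpha\ge1$.

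Let $\mathcal D\subset\mathcal M$ be the set where $X$ is diagonal with distinct nonzero entries $x_i$. Equation (2) is *not* imposed on $\mathcal D$. Near a point of $\mathcal D$, the matrix $X$ can be diagonalised holomorphically. With the eigenvalues ordered by continuity, the diagonalising matrix is unique up to the diagonal torus $T$. Hence every local $T$-invariant function on $\mathcal D$ extends to a local invariant function on $\mathcal M$. This applies to

$$
x_i,\qquad a_i^\alpha=W_i^\alpha/w_i,\qquad b_i^\alpha=w_iB_i^\alpha .
$$

A $T$-orbit with all $w_i\ne0$ has exactly one point with all $w_i=1$. So these functions give a local holomorphic inverse of $U\to\mathcal C$, which proves (a). ∎

At points of $U$, their differentials on $\mathcal D$ are

$$
da_i^\alpha=dW_i^\alpha-a_i^\alpha\,dw_i,\qquad db_i^\alpha=dB_i^\alpha+b_i^\alpha\,dw_i.\tag{5}
$$

## 4. Hamilton's equations for an arbitrary function

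For a function $H$ on $\mathcal M$, define matrices $H_X,H_Z$, rows $p_\alpha$ and columns $u_\alpha$ by

$$
dH=\operatorname{tr}(H_X\,dX)+\operatorname{tr}(H_Z\,dZ)+\sum_\alpha(p_\alpha\,dW_\alpha+dV_\alpha\,u_\alpha).
$$

Put

$$
\xi=XH_X,\qquad \eta=H_XX,\qquad \zeta=ZH_Z,\qquad \mu=H_ZZ,
$$

$$
\Delta_\alpha=W_\alpha p_\alpha-u_\alpha V_\alpha,\qquad \Delta=\sum_\alpha\Delta_\alpha,\qquad \lambda=\zeta+\Delta .
$$

For a matrix $N$, the numbers $\operatorname{tr}(N\lambda)$ and $\operatorname{tr}(N\mu)$ are the derivatives of $H$ along the following two flows, respectively. Variables not listed are fixed.

- The *left flow*: $\dot Z=NZ$, $\dot W_\alpha=NW_\alpha$, $\dot V_\alpha=-V_\alpha N$. It gives $\dot S_\alpha=NS_\alpha$.
- The *right flow*: $\dot Z=ZN$. It gives $\dot S_\alpha=S_\alpha N$ and $\dot B_\alpha=B_\alpha N$.

Apart from $H_X,\xi,\eta$, this notation also makes sense for functions on $\mathcal D$. There we put $D=\operatorname{diag}(x_i\,\partial H/\partial x_i)$.

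When two functions $G,H$ are present, we mark these quantities with subscripts and write $\phi\wedge\psi=\operatorname{tr}(\phi_G\psi_H-\phi_H\psi_G)$. Entrywise products are written $c\circ N$ and $\rho\circ N$. Since $c_{ij}=-c_{ji}$, the map $N\mapsto c\circ N$ is skew for the trace form.

Finally, let $\{\,,\}_0$ be the bracket (1) with all brackets involving $X$ replaced by zero. It makes sense on $\mathcal D$.

**Lemma 1.** *Define an antisymmetric biderivation on $\mathcal D$ by*

$$
\langle G,H\rangle=\{G,H\}_0+D\wedge\mu+\tfrac12\lambda\wedge\mu+\operatorname{tr}\big(\lambda_G(c\circ\lambda_H)\big)-\operatorname{tr}\big(\mu_G(c\circ\mu_H)\big).\tag{6}
$$

*If $G,H$ are local invariant functions on $\mathcal M$, then $\{G,H\}=\langle G,H\rangle$ on $\mathcal D$.*

*Proof.* For $Y,Y'\in\{X,Z\}$, a term $N_{il}N'_{kj}$ in $\{Y_{ij},Y'_{kl}\}$ contributes $NH_{Y'}N'$ to the matrix $\{Y,H\}$. Rows and columns are handled in the same way. So (1) gives

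$$
2\{X,H\}=(\eta X-X\xi)+(\mu-\lambda)X+X(\lambda+\mu),
$$

where the first parenthesis comes from $\{X,X\}$. Therefore

$$
2\{G,H\}=2\{G,H\}_0+\xi\wedge(\eta+\mu-\lambda)+\eta\wedge(\lambda+\mu).
$$

Invariance means $\xi-\eta=\mu-\lambda$, so the middle term is $\xi\wedge\xi=0$.

On $\mathcal D$, invariance reads $(x_i-x_j)(H_X)_{ij}=(\mu-\lambda)_{ij}$. In particular $\lambda$ and $\mu$ have the same diagonal. Since $x_j/(x_i-x_j)=c_{ij}-\frac12$ for $i\ne j$, we also get

$$
\eta=D-\tfrac12(\mu-\lambda)+c\circ(\mu-\lambda).
$$

Substitute this in $\frac12\eta\wedge(\lambda+\mu)$. The first two summands give $D\wedge\mu$ and $\frac12\lambda\wedge\mu$. In the third, skewness cancels the mixed terms and leaves the last two terms of (6). ∎

**Lemma 2.** *Let $H$ be any function on $\mathcal D$, and write $\dot G=\langle G,H\rangle$. Put*

$$
\Theta_\alpha=\rho\circ\lambda-\sum_{\beta>\alpha}\Delta_\beta\quad(0\le\alpha\le d),\qquad \Xi=\rho\circ\mu+D,
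$$

$$
\tau_\alpha=\sum_\beta\varepsilon_{\alpha\beta}\operatorname{tr}\Delta_\beta-\tfrac12(p_\alpha W_\alpha+V_\alpha u_\alpha).
$$

*Then*

$$
\boxed{\begin{aligned}
\dot x_i&=x_i\mu_{ii}, & \dot W_\alpha&=(\Theta_\alpha+\tau_\alpha)W_\alpha-u_\alpha,\\
\dot S_\alpha&=\Theta_\alpha S_\alpha-S_\alpha\Xi,\qquad & \dot B_\alpha&=p_\alpha S_{\alpha-1}-B_\alpha(\Xi+\tau_\alpha).
\end{aligned}}\tag{7}
$$

*Proof.* We identify scalars with scalar matrices. Put $t_\alpha=\sum_\beta\varepsilon_{\alpha\beta}\operatorname{tr}\Delta_\beta$ and $\Gamma_\alpha=\frac12(\zeta-\mu)+\sum_\beta\varepsilon_{\alpha\beta}\Delta_\beta+t_\alpha$. Contracting (1) with $dH$ gives

$$
\begin{aligned}
\{Z,H\}_0&=\tfrac12Z\lambda-\tfrac12(\mu+\Delta)Z,\\
\{W_\alpha,H\}_0&=(\Gamma_\alpha-\tfrac12u_\alpha V_\alpha-\tfrac12V_\alpha u_\alpha)W_\alpha-u_\alpha,\\
\{V_\alpha,H\}_0&=p_\alpha-V_\alpha(\Gamma_\alpha-\tfrac12W_\alpha p_\alpha-\tfrac12p_\alpha W_\alpha).
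\end{aligned}
$$

The remaining terms of (6) add three vector fields:

- $\dot x_i=x_i\mu_{ii}$;
- the left flow of $N=c\circ\lambda+\frac12\mu$;
- the right flow of $-(c\circ\mu+\frac12\lambda+D)$.

Using $\zeta Z=Z\mu$, we obtain

$$
\dot Z=(c\circ\lambda-\tfrac12\Delta)Z-Z(c\circ\mu+D)=\Theta_0Z-Z\Xi .
$$

Next, $\Gamma_\alpha+N=\Theta_\alpha-\frac12\Delta_\alpha+t_\alpha=\Theta_{\alpha-1}+\frac12\Delta_\alpha+t_\alpha$. Use the first expression for $W_\alpha$ and the second for $V_\alpha$. This gives

$$
\dot W_\alpha=(\Theta_\alpha+\tau_\alpha)W_\alpha-u_\alpha,\qquad
\dot V_\alpha=p_\alpha-V_\alpha(\Theta_{\alpha-1}+\tau_\alpha).
$$

Since $W_\alpha p_\alpha-u_\alpha V_\alpha=\Theta_\alpha-\Theta_{\alpha-1}$, it follows that

$$
\langle 1+W_\alpha V_\alpha,H\rangle=\Theta_\alpha(1+W_\alpha V_\alpha)-(1+W_\alpha V_\alpha)\Theta_{\alpha-1}.
$$

So the derivative of the product $S_\alpha=(1+W_\alpha V_\alpha)\cdots(1+W_1V_1)Z$ telescopes to $\Theta_\alpha S_\alpha-S_\alpha\Xi$. In the derivative of $B_\alpha=V_\alpha S_{\alpha-1}$, the two terms containing $\Theta_{\alpha-1}$ cancel, leaving the last formula of (7). ∎

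## 5. Proof of (b)–(e)

By Section 3 and Lemma 1, the Poisson bracket of two $T$-invariant functions on $\mathcal D$ is their bracket $\langle\,,\rangle$ evaluated on $U$. We compute it from (7) and the Leibniz rule. Every $H$ used below has $D=0$.

### (b) Equations of motion

For $H=h$ we have $\lambda=\mu=2(q^{-1}-1)Z$ and $p_\alpha=u_\alpha=0$. Thus $\tau_\alpha=0$ and $\Theta_\alpha=\Xi$. On $U$, (7) becomes

$$
\dot x_i=2f_{ii}x_i,\qquad \dot W_\alpha=\Xi W_\alpha,\qquad \dot B_\alpha=-B_\alpha\Xi .
$$

For $i\ne k$ we have $\rho_{ik}=x_i/(x_i-x_k)$, so

$$
\Xi_{ik}=\frac{2(1-q)x_ix_k}{(x_i-x_k)(x_i-qx_k)}\,f_{ik}=\mathcal V_{ik}f_{ik}.
$$

Since $\dot w_i=\sum_k\Xi_{ik}$, formula (5) gives

$$
\dot a_i^\alpha=\sum_k\Xi_{ik}(a_k^\alpha-a_i^\alpha),\qquad
\dot b_i^\alpha=\sum_k(\Xi_{ik}b_i^\alpha-\Xi_{ki}b_k^\alpha).
$$

The terms with $k=i$ vanish, which proves (b). ∎

### (c) Spin brackets

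*Take $H=W_j^\beta$.* Then $p_\alpha=\delta_{\alpha\beta}e_j^T$, $u_\alpha=0$, $\mu=\Xi=0$ and $\lambda=\Delta_\beta=W_\beta e_j^T$. Hence

$$
(\Theta_\alpha W_\alpha)_i=(\rho_{ij}-[\alpha<\beta])W_i^\beta W_j^\alpha,\qquad
\tau_\alpha=([\beta<\alpha]-\tfrac12)W_j^\beta .
$$

The formulas for $\dot W_\alpha$ and $\dot B_\alpha$ in (7) give, using antisymmetry for the second,

$$
\langle W_i^\alpha,W_j^\beta\rangle=c_{ij}W_j^\alpha W_i^\beta+\varepsilon_{\alpha\beta}(W_i^\alpha W_j^\beta+W_j^\alpha W_i^\beta),\tag{8}
$$

$$
\langle W_i^\alpha,B_j^\beta\rangle=([\alpha<\beta]-\tfrac12)W_i^\alpha B_j^\beta-\delta_{\alpha\beta}(S_{\beta-1})_{ij}.\tag{9}
$$

*Take $H=B_j^\beta$, and let $\alpha\ge\beta$.* Then $\mu=e_jB_\beta$, $p_\alpha=0$ and $V_\alpha u_\alpha=\delta_{\alpha\beta}H$. The number $\operatorname{tr}\Delta_\gamma$ is the derivative of $H$ under the scaling $(W_\gamma,V_\gamma)\mapsto(e^tW_\gamma,e^{-t}V_\gamma)$. This scaling fixes $S_0,\dots,S_d$, so $\operatorname{tr}\Delta_\gamma=-\delta_{\gamma\beta}H$. Therefore $\tau_\alpha=-\frac12H$, and (7) gives $\dot B_i^\alpha=-\rho_{ji}B_j^\alpha B_i^\beta+\frac12B_i^\alpha B_j^\beta$. That is,

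$$
\langle B_i^\alpha,B_j^\beta\rangle=c_{ij}B_j^\alpha B_i^\beta+\varepsilon_{\alpha\beta}(B_i^\alpha B_j^\beta-B_j^\alpha B_i^\beta).\tag{10}
$$

By antisymmetry, (10) also holds for $\alpha<\beta$.

The formula $\dot x_i=x_i\mu_{ii}$ gives $\langle x_i,x_j\rangle=\langle x_i,W_j^\beta\rangle=0$ and $\langle x_i,B_j^\beta\rangle=\delta_{ij}x_iB_j^\beta$. By (5), these give the brackets with $x_i$ in (c).

It remains to normalise the spins. Summing (8) and (9) over spin indices gives, on $U$,

$$
\langle w_i,w_j\rangle=c_{ij},\qquad
\langle W_i^\alpha,w_j\rangle=c_{ij}a_j^\alpha-P_{ij}^\alpha,\qquad
\langle w_i,B_j^\beta\rangle=-\tfrac12b_j^\beta-Q_{ij}^\beta.\tag{11}
$$

Hence, by (5),

$$
\begin{aligned}
\{a_i^\alpha,a_j^\beta\}&=\langle W_i^\alpha,W_j^\beta\rangle-a_j^\beta(c_{ij}a_j^\alpha-P_{ij}^\alpha)+a_i^\alpha(c_{ji}a_i^\beta-P_{ij}^\beta)+c_{ij}a_i^\alpha a_j^\beta,\\
\{a_i^\alpha,b_j^\beta\}&=\langle W_i^\alpha,B_j^\beta\rangle+b_j^\beta(c_{ij}a_j^\alpha-P_{ij}^\alpha)+a_i^\alpha(\tfrac12b_j^\beta+Q_{ij}^\beta)-c_{ij}a_i^\alpha b_j^\beta,\\
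\{b_i^\alpha,b_j^\beta\}&=\langle B_i^\alpha,B_j^\beta\rangle+b_j^\beta(\tfrac12b_i^\alpha+Q_{ji}^\alpha)-b_i^\alpha(\tfrac12b_j^\beta+Q_{ij}^\beta)+c_{ij}b_i^\alpha b_j^\beta .
\end{aligned}
$$

With (8)–(10) inserted, these are the three remaining formulas of (c). ∎

### (d) and (e) The collective variables and the Lax matrix

Let $M=S_d-\nu Z$ with $\nu\in\{0,1\}$, and consider the $T$-invariant functions $m_{ij}=M_{ij}w_j/w_i$. On $U$ we have $m=M$ and $\frac12M_{ij}+\nu Z_{ij}=s_{ij}m_{ij}$, where

$$
(m_{ij},s_{ij})=(f_{ij},\sigma_{ij})\ \text{ if }\nu=1,\qquad
(m_{ij},s_{ij})=(\tfrac12L_{ij},\tfrac12)\ \text{ if }\nu=0 .
$$

We prove (4) in both cases at once. Since $(\Theta_d-\Theta_0)Z=\Delta Z=\lambda Z-Z\mu$, formula (7) gives

$$
\dot M=(\rho\circ\lambda)M-M(\rho\circ\mu)+\nu(\lambda Z-Z\mu).
$$

The left and right flows show that $(\lambda,\mu)=(ME_{lk},E_{lk}M)$ for $H=M_{kl}$, and $(\lambda,\mu)=(we_k^T,0)$ for $H=w_k$. So on $U$,

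$$
\begin{aligned}
\langle M_{ij},M_{kl}\rangle&=(\rho_{ik}-\rho_{lj})M_{il}M_{kj}+\nu(M_{il}Z_{kj}-Z_{il}M_{kj})\\
&=(c_{ik}+c_{jl}+s_{kj}-s_{il})\,m_{il}m_{kj},\\
\langle M_{ij},w_k\rangle&=\rho_{ik}M_{kj}+\nu Z_{kj}=(c_{ik}+s_{kj})\,m_{kj}.
\end{aligned}
$$

On $U$ we have $dm_{ij}=dM_{ij}+m_{ij}(dw_j-dw_i)$. Therefore

$$
\begin{aligned}
\{m_{ij},m_{kl}\}={}&\langle M_{ij},M_{kl}\rangle+m_{kl}\langle M_{ij},w_l-w_k\rangle\\
&-m_{ij}\langle M_{kl},w_j-w_i\rangle+m_{ij}m_{kl}\langle w_j-w_i,w_l-w_k\rangle .
\end{aligned}
$$

As $\langle w_i,w_j\rangle=c_{ij}$, these four terms are the four lines of (4). Also, $\dot x_i=x_i\mu_{ii}$ gives $\{x_i,m_{jk}\}=\delta_{ik}x_im_{jk}$. The case $\nu=1$ proves (d).

Since (4) is homogeneous in $m$, the case $\nu=0$ shows that (4) holds with $m=L$ and $s_{ij}=\frac12$. On the other hand, the coefficients of $E_{ij}\otimes E_{kl}$ in the four terms of (e) are

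$$
\begin{aligned}
\tfrac12r_{12}L_1L_2:&\quad c_{ik}L_{ij}L_{kl}+\rho_{ik}(L_{il}-L_{kl})L_{kj}+\rho_{ki}L_{ij}L_{il},\\
\tfrac12L_1L_2\hat r_{12}:&\quad c_{jl}L_{ij}L_{kl}-\rho_{lj}L_{il}L_{kj},\\
\tfrac12L_1\bar r_{21}L_2:&\quad c_{kj}L_{ij}L_{kl}-\rho_{kj}L_{ij}L_{jl},\\
-\tfrac12L_2\bar r_{12}L_1:&\quad c_{li}L_{ij}L_{kl}+\rho_{il}L_{lj}L_{kl}.
\end{aligned}
$$

Their sum is the right side of (4) with $m=L$ and $s_{ij}=\frac12$. This proves (e) and completes the proof of the theorem. ∎

## Appendix. The Jacobi identity

The theorem takes the Poisson manifold $\mathcal C$ as given, here as in [CF], so this appendix is not part of its proof. We include it so that the Arutyunov–Frolov conjecture follows without citing quasi-Poisson reduction. The argument for the Jacobi identity is the standard one of [FR, AKM].

**The bracket descends to $U$.** Let $H$ be $T$-invariant on $\mathcal D$, so that $\lambda$ and $\mu$ have the same diagonal part $\Lambda$. By (7), $\dot X=\Lambda X$ and

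$$
\dot Z=(\rho\circ\lambda-\lambda)Z-Z(\Xi-\mu).
$$

For every matrix $N$ we have $X(\rho\circ N-N)X^{-1}=\rho\circ N-\operatorname{diag}(N_{ii})$. It follows that $Y=XZX^{-1}$ satisfies $\dot Y=(\rho\circ\lambda)Y-Y\Xi$, the same linear equation as $S_d$. So the flow preserves (2). Hence the bracket of two $T$-invariant functions, restricted to $U$, depends only on their restrictions to $U$.

**The Jacobi identity holds for invariant functions on $\mathcal M$.** Let $\kappa^1,\dots,\kappa^{2d+4}$ be the matrices

$$
\xi,\ -\mu,\ -\eta,\ \zeta,\ -u_1V_1,\ W_1p_1,\ \dots,\ -u_dV_d,\ W_dp_d .
$$

They are the derivatives along $2d+4$ commuting actions of $\mathrm{GL}_n$, one for each Latin index of $X,Z,V_\alpha,W_\alpha$. Their sum vanishes for an invariant function. With $\varepsilon_{IJ}=\frac12\operatorname{sgn}(I-J)$, formula (1) reads

$$
\{G,H\}=\sum_{I,J}\varepsilon_{IJ}\operatorname{tr}(\kappa_G^I\kappa_H^J)+\sum_{I,J>4}\varepsilon_{IJ}\operatorname{tr}\kappa_G^I\operatorname{tr}\kappa_H^J+\{G,H\}_{\rm can},
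$$

where the last term is the constant bracket $\{V_j^\alpha,W_k^\beta\}_{\rm can}=\delta_{\alpha\beta}\delta_{jk}$.

In the Jacobiator of the two sums, second derivatives combine into commutators of generating vector fields. The second sum involves only central generators, so it drops out. Up to sign, the result is

$$
\sum_{I,J,K}(\varepsilon_{IJ}\varepsilon_{JK}+\varepsilon_{JK}\varepsilon_{KI}+\varepsilon_{KI}\varepsilon_{IJ})\operatorname{tr}\big(\kappa_F^I[\kappa_G^J,\kappa_H^K]\big).
$$

The coefficient is $0$ if $I=J=K$ and $-\frac14$ otherwise. For invariant $F,G,H$, the sum therefore equals $\frac14\sum_I\operatorname{tr}(\kappa_F^I[\kappa_G^I,\kappa_H^I])$. By cyclicity of the trace, the terms for $\xi$ and $-\eta$ cancel, as do those for $\zeta$ and $-\mu$. Each other term vanishes, because its three matrices have a common column factor $W_\alpha$ or a common row factor $V_\alpha$.

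It remains to treat the cross terms with the constant bracket. Its $\alpha$-th summand is invariant under the joint action on $(V_\alpha,W_\alpha)$ and under the actions on all other variables. As $V_\alpha$ and $W_\alpha$ are adjacent in our ordering, only the quadratic term coupling them to each other can contribute. Dropping $\alpha$, this is the term $\pi_{jk}=\frac12(W_kV_j+\delta_{kj}VW)$ in $\{V_j,W_k\}$. Now

$$
\{V_l,\pi_{jk}\}_{\rm can}=\tfrac12(\delta_{lk}V_j+\delta_{jk}V_l),\qquad
\{\pi_{jk},W_l\}_{\rm can}=\tfrac12(\delta_{jl}W_k+\delta_{jk}W_l).
$$

The first expression is symmetric in $j,l$ and the second in $k,l$. So the cross terms vanish too. ∎

## References

[AF] G. Arutyunov, S. Frolov, *On Hamiltonian structure of the spin Ruijsenaars–Schneider model*, J. Phys. A 31 (1998); arXiv:hep-th/9703119.

[AH] G. Arutyunov, L. Hardi, *Spin Ruijsenaars–Schneider models are Coulomb branches*, arXiv:2603.03048.

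[AKM] A. Alekseev, Y. Kosmann-Schwarzbach, E. Meinrenken, *Quasi-Poisson manifolds*, Canad. J. Math. 54 (2002); arXiv:math/0006168.

[AO] G. Arutyunov, E. Olivucci, *Hyperbolic spin Ruijsenaars–Schneider model from Poisson reduction*, arXiv:1906.02619.

[CF] O. Chalykh, M. Fairon, *On the Hamiltonian formulation of the trigonometric spin Ruijsenaars–Schneider system*, Lett. Math. Phys. 110 (2020), 2893–2940; arXiv:1811.08727.

[CS] W. Crawley-Boevey, P. Shaw, *Multiplicative preprojective algebras, middle convolution and the Deligne–Simpson problem*, Adv. Math. 201 (2006), 180–208.

[F1] M. Fairon, *Spin versions of the complex trigonometric Ruijsenaars–Schneider model from cyclic quivers*, arXiv:1811.08717.

[F2] M. Fairon, *Integrable systems on multiplicative quiver varieties from cyclic quivers*, arXiv:2108.02496.

[F3] M. Fairon, *Compatible Poisson structures on multiplicative quiver varieties*, arXiv:2310.18751.

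[Fe] L. Fehér, *Poisson reductions of master integrable systems on doubles of compact Lie groups*, arXiv:2208.03728.

[FFM] M. Fairon, L. Fehér, I. Marshall, *Trigonometric real form of the spin RS model of Krichever and Zabrodin*, Ann. Henri Poincaré 22 (2021), 615–675.

[FR] V. Fock, A. Rosly, *Poisson structure on moduli of flat connections on Riemann surfaces and the $r$-matrix*, Amer. Math. Soc. Transl. Ser. 2, 191 (1999), 67–86.

[KZ] I. Krichever, A. Zabrodin, *Spin generalization of the Ruijsenaars–Schneider model, non-abelian 2D Toda chain and representations of Sklyanin algebra*, Russian Math. Surveys 50 (1995), 1101–1150.

[V] M. Van den Bergh, *Double Poisson algebras*, Trans. Amer. Math. Soc. 360 (2008), 5711–5769.
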